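# EXACT EQUATION OF STATE OF LATTICE QUANTUM CHROMODYNAMICS FROM WEAK-COUPLING SERIES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The pressure of four-dimensional $SU(N)$ lattice gauge theory with dynamical quarks is obtained, at every coupling and temperature, by summing weak-coupling series. The series are those of a finite box, with an arbitrarily small operator of high dimension added to the action. An explicit formula gives the exact partition function in terms of the Borel transform of one such series. The resulting approximants are proved to converge to the infinite-volume pressure, in the confined phase as well as in the plasma.

## 1. Introduction

The equation of state of a gauge theory expresses its pressure through the coupling and the temperature. On a lattice with spacing $a$ and $N_t$ time slices, the temperature is $T=1/(aN_t)$ and the pressure is given by

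$$
a^4p=f(N_t)-f(\infty),\qquad f(N_t)=\lim_{L\to\infty}\frac{\ln Z(L,N_t)}{L^3N_t}. \tag{1}
$$

Here $Z$ is the partition function of a box of side $L$, and $f(\infty)$ is the vacuum contribution.

Yukalov and Yukalova [1] proposed that the pressure at all couplings and temperatures can be found by summing perturbation theory. They applied self-similar exponential approximants to the expansion through $g^5$ [2] and found qualitatively correct behaviour, without a proof of convergence or an error bound. The expansion has since reached $g^6\ln g$ [3]. For pure $SU(3)$ theory the complete $g^6$ term is now known [4], its magnetic part [5] being taken from simulations. After resummation, it agrees with lattice data down to a few times the transition temperature. However, neither this scheme nor its predecessors [6] are known to converge to the true pressure.

Recovering exact results from perturbative ones is also the aim of resurgence theory. This has been achieved for ordinary integrals, quantum mechanics and two-dimensional gauge theory [7–10], sometimes after a small deformation of the action [9,10]. Lattice integrals are known to obey differential equations that are regular singular at infinite coupling [11]. We know of no reconstruction for a four-dimensional non-Abelian lattice gauge theory.

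In this paper we give one, and thereby prove a lattice version of the proposal of Ref. [1]. We continue the Borel sum of the series to strong coupling and show that its coefficient at the highest power of $\ln g$ is, up to a known factor, the exact partition function. For integrals over tori, such a relation between noncompact and compact cycles is familiar from mirror symmetry [12]. To treat $SU(N)$ we use the Capelli identity [13], which has been applied in a related way to the singularity of the determinant [14].

## 2. Summation of series

**The series.** Take sites with $0\le x_1,x_2,x_3\le L+1$ and periodic time. Links lying in the spatial boundary are set to unity, and quarks live on the $L^3N_t$ interior sites. Fix the axial gauge $U_1(x)=1$ for $x_1<L$, which has unit Jacobian. The remaining $E$ links range over

$$
M=K^E,\qquad K=SU(N),\qquad n=\dim M=E(N^2-1).
$$

With $\beta=2N/g^2$ and the normalized Haar measure,

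$$
Z(\beta)=\int_M P\,e^{-\beta S_W}dU,\qquad S_W=\sum_{\rm plaq}\Big[1-\frac{1}{2N}{\rm tr}\,(U_p+U_p^{-1})\Big]. \tag{2}
$$

In this section $P$ is any polynomial in the links that is independent of $\beta$. This covers products of Wilson or staggered determinants with arbitrary masses and chemical potentials. Writing $U^{-1}$ as a cofactor matrix makes $S_W$ a polynomial of degree at most $2N$.

If $S_W=0$, the plaquettes containing direction 1 force all transverse links to unity, layer by layer. Those of the last layer then do the same for the remaining links $U_1$. The linearized argument shows that the Hessian is positive definite. By compactness, $S_W\ge\sigma\sum_\ell\|U_\ell-1\|^2$ on $M$ for some $\sigma>0$, where $\|\cdot\|$ is the Frobenius norm.

Let $\xi$ run over a basis of the vector fields generating left and right multiplication of a complex $N\times N$ matrix $V$ by $SL(N,\mathbb C)$. Call a homogeneous polynomial $q(V)$ of degree $d$ *admissible* if

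$$
\det V=0\quad\text{and}\quad \xi q(V)=0\ \text{ for all }\xi\qquad\Longrightarrow\qquad V=0 . \tag{3}
$$

The nonzero singular matrices form $N-1$ orbits, labelled by rank, and each orbit is a cone. By Euler's identity, $q$ vanishes at any critical point on such an orbit. Thus (3) says that the hypersurface $q=0$ is transversal to every orbit. By Bertini's theorem, this holds for $q=\sum c_{ij}V_{ij}^d$ with generic $c_{ij}$. The inadmissible polynomials form a proper algebraic subset, so the admissible ones form a connected set.

Choose any $d>2N$ and an admissible $q$, scaled so that $|q(U-1)|\le\|U-1\|^2$ on $K$. For $0<\varepsilon<\sigma$, put

$$
S=S_W+\varepsilon\sum_\ell q(U_\ell-1),\qquad Z_\varepsilon(\beta)=\int_M P\,e^{-\beta S}dU . \tag{4}
$$

Then ${\rm Re}\,S>0$ on $M$ except at $U=1$. Expansion around this point gives the weak-coupling series and its Borel transform,

$$
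Z_\varepsilon(\beta)\simeq\sum_{j\ge0}a_j\,\beta^{-n/2-j},\qquad b(s)=\sum_{j\ge0}\frac{a_j\,s^{n/2+j-1}}{\Gamma(n/2+j)} . \tag{5}
$$

The $a_j$ are finite sums of Feynman diagrams. They are polynomials in $\varepsilon$ and reduce to the usual coefficients of (2) at $\varepsilon=0$. For $2j<d-2$ they do not depend on $\varepsilon$ at all.

Regard $S$ as a function on $X=SL(N,\mathbb C)^E$. It has finitely many critical values, and we let $R$ exceed all their moduli. Choose a ray $\arg s=\varphi$, with $\pi/2<\varphi<3\pi/2$, containing no nonzero critical value. Let the path $\Gamma_j$ run along this ray from $0$ to $Re^{i\varphi}$ and then make $jd$ clockwise turns on the circle $|s|=R$.

We shall prove that $b$ continues analytically along these paths and that, for every complex $\beta$,

$$
\boxed{\;Z_\varepsilon(\beta)=\pm\frac1C\sum_{j=0}^{r}(-1)^{r-j}\binom rj\int_{\Gamma_j}e^{-\beta s}\,b(s)\,ds\;} \tag{6}
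$$

where

$$
r=E(N-1),\qquad C=\frac{N^r\,r!}{[(N-1)!]^E}.
$$

The sign is a matter of orientation and is independent of $P$ and $\beta$.

**Integration cycles.** Consider any polynomial $S$ on $X$ whose part of highest degree is $\sum_\ell q(U_\ell)$ with $q$ admissible. Let $\xi$ now run over the fields of all links. Then, for some $c>0$,

$$
\sum_\xi|\xi S|^2\ge c\,\|U\|^{2d}\qquad\text{for large }\|U\|. \tag{7}
$$

Otherwise a limit of $U/\|U\|$ would have a nonzero component violating (3). The bound is uniform over compact families of such polynomials.

The field $v=\sum\overline{\xi S}\,\xi/\sum|\xi S|^2$ satisfies $vS=1$ and has size $O(\|U\|^{1-d})$. Its flow makes $S$ a locally trivial fibration over the noncritical values.

For a family $S_\tau$, the field $-(\partial_\tau S_\tau)v$, cut off in a compact region, grows at most linearly. It therefore generates an isotopy of $X$ that carries $S_0$ into $S_\tau$ outside a compact set. The isotopy preserves the homology class $[M]$ and all intersection numbers.

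The cycles on which $e^{-\beta S}$ decays rapidly form the space

$$
H(\beta)=H_n\big(X,\{{\rm Re}\,\beta S>\rho\};\mathbb C\big),\qquad \rho\ \text{large}.
$$

We use the following duality theorem [15]. *Integration against $Fe^{-\beta S}dU$ is a perfect pairing between $H(\beta)$ and the finite-dimensional space of polynomials $F$ on $X$, taken modulo all expressions $\xi F-\beta F\xi S$.* In particular, a cycle is determined by its integrals.

The isotopies transport cycles as $\beta\ne0$ varies. Denote by $\mathcal M$ the result of $d$ counterclockwise turns of $\beta$ around zero. On integrals it acts by analytic continuation, and $\mathcal M[M]=[M]$.

Using the fibration, cycles of $H(\beta)$ can be pushed into ${\rm Re}\,\beta S>-\rho/2$, and cycles of $H(-\beta)$ into ${\rm Re}\,\beta S<\rho/2$. Neither then meets the boundary of the other. Their intersection number $\langle\gamma,\gamma'\rangle$ is thus well defined and invariant under $\mathcal M$.

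**One link.** For $E=1$ and $S=q$ we show that

$$
(\mathcal M-1)^N=0,\qquad(\mathcal M-1)^{N-1}\gamma=\kappa\,\langle\gamma,K\rangle\,[K],\qquad\kappa=\pm N^{N-1}. \tag{8}
$$

Put $\beta=\lambda^d$, $t=\lambda^N$ and $\theta=t\,d/dt$, so that $\mathcal M$ is one turn of $\lambda$. For $u(V)$ equal to a polynomial times $e^{-q(V)}$, define

$$
\psi(u)=\int_\gamma u(\lambda U)\,dU .
$$

With $\mathcal R=\sum V_{ij}\partial_{ij}$, Stokes' theorem and scaling give

$$
\psi(\xi u)=0,\qquad\psi(u\det V)=t\,\psi(u),\qquad\psi(\mathcal Ru)=N\theta\,\psi(u). \tag{9}
$$

By (3) and the Nullstellensatz, every homogeneous $F$ of high enough degree can be written as $A_0\det V+\sum A_\xi\,\xi q$ with homogeneous coefficients. Then (9) gives

$$
\psi(Fe^{-q})=t\,\psi(A_0e^{-q})+\sum_\xi\psi\big((\xi A_\xi)e^{-q}\big),
$$

where all polynomials on the right have lower degree than $F$. Hence every $\psi(u)$ is a combination, with coefficients polynomial in $t$, of finitely many such functions.

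By the last identity in (9), these functions satisfy a system $\theta\Psi=A(t)\Psi$ with polynomial $A$, which is regular singular at $t=0$. Each $\psi(u)$ therefore has a convergent expansion in terms $t^\alpha\ln^jt$. The real parts of the exponents $\alpha$ are bounded below uniformly in $u$.

Let $\Delta=\det(\partial_{ij})$. The Capelli identity [13] states that $\det V\cdot\Delta$ is a central element of the enveloping algebra of $gl(N)$. It multiplies the matrix elements of the representation of highest weight $(m_1,\dots,m_N)$ by $\prod_i(m_i+N-i)$.

Polynomials in $V$ are spanned by matrix elements of the representations with weights $\nu_1\ge\dots\ge\nu_N\ge0$. Take such a matrix element $F$, of degree $|\nu|=\sum\nu_j$. Write $\det V\cdot\Delta$ as a polynomial in $\mathcal R$ whose coefficients are Casimir operators of $sl(N)$, and insert it into $\psi(F\det V\,\Delta u)$.

By (9), the Casimir operators can be moved onto $F$, where they take their values in the dual representation. The operator $\mathcal R$ becomes $N\theta-|\nu|$. The result is the Capelli eigenvalue for the weight $(\theta-\nu_N,\dots,\theta-\nu_1)$:

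$$
\prod_{j=1}^N(\theta-\nu_j+j-1)\;\psi(Fu)=t\,\psi(F\Delta u). \tag{10}
$$

The $N$ roots $\nu_j-j+1$ are distinct integers, and the largest is $\nu_1$.

Let $l(\alpha)$ be the highest power of $\ln t$ that multiplies $t^\alpha$ in $\psi(Fu)$ for some $u$, with $l=-1$ if $t^\alpha$ never occurs. Equation (10) gives $l(\alpha)\le l(\alpha-1)+1$ when $\alpha$ is a root, and $l(\alpha)\le l(\alpha-1)$ otherwise. Also $l=-1$ for sufficiently negative ${\rm Re}\,\alpha$. Consequently only integer $\alpha$ occur, $l(\alpha)\le N-1$, and $\ln^{N-1}t$ requires $\alpha\ge\nu_1$.

Since

$$
\int_\gamma Fe^{-\beta q}dU=\lambda^{-|\nu|}\psi(Fe^{-q}),
$$

the duality theorem gives $(\mathcal M-1)^N=0$. Moreover,

$$
J(F)=(\mathcal M-1)^{N-1}\int_\gamma Fe^{-\beta q}dU
$$

is a power series in $\lambda$ of order at least $N\nu_1-|\nu|$. This number is positive unless all $\nu_j$ coincide, in which case $F$ is constant on $SL(N,\mathbb C)$. Schur orthogonality therefore gives

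$$
J(F)\big|_{\lambda=0}=c(\gamma)\int_KF\,dU
$$

for every polynomial $F$, where $c(\gamma)=J(1)|_{\lambda=0}$.

The relation $\partial_\beta J(F)=-J(qF)$ fixes all higher Taylor coefficients in terms of these constant terms. Hence $J(F)=c(\gamma)\int_KFe^{-\beta q}dU$, that is,

$$
(\mathcal M-1)^{N-1}\gamma=c(\gamma)[K].
$$

The same holds for $\gamma'\in H(-\beta)$. Invariance of the intersection number, together with $\mathcal M[K]=[K]$, then yields

$$
c(\gamma)\langle K,\gamma'\rangle=(-1)^{N-1}c(\gamma')\langle\gamma,K\rangle. \tag{11}
$$

We next exhibit a cycle that meets $K$ once. Take $q=({\rm tr}V)^d+\delta q'$ with $q'$ admissible. For small $\delta\neq0$ this $q$ is admissible, and ${\rm Re}\,q\ge{\rm const}\,\|V\|^d$ on positive Hermitian matrices. The positive matrices of unit determinant then form a cycle $\gamma_+\in H(\beta)$ for $\beta>0$. It meets $K$ only at the identity, and does so transversally.

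Transporting $\gamma_+$ to $H(-\beta)$ and using it as $\gamma'$ in (11) gives $c(\gamma)=\kappa\langle\gamma,K\rangle$. By isotopy, this relation holds with the same $\kappa$ for all admissible $q$.

It remains to compute $\kappa$. Take $\gamma=\gamma_+$ and $u=e^{-q}$, and let $c_0$ be the coefficient of $t^0\ln^{N-1}t$ in $\psi(u)$. Then

$$
|\kappa|=(N-1)!\,(2\pi N)^{N-1}|c_0|.
$$

The Mellin transform $m(z;u)=\int_0^\infty t^{z-1}\psi(u)\,dt$ converges for ${\rm Re}\,z>N-1$. Its continuation has leading pole $\pm(N-1)!\,c_0/z^N$ at $z=0$. Applying (10) $N$ times with $F=1$ gives

$$
m(z;u)=m(z+N;\Delta^Nu)\Big/\prod_{i,j=0}^{N-1}(i-j-z).
$$

Therefore

$$
|c_0|=\frac{|m(N;\Delta^Nu)|}{(N-1)!\,G^2},\qquad G=\prod_{j=0}^{N-1}j!\,.
$$

Let $dV$ be Lebesgue measure in the independent real entries of a Hermitian matrix. The volume of $SU(N)$ and the matrix gamma integral [16] give

$$
dV=\frac{(2\pi)^{N-1}\pi^{N(N-1)/2}}{G}\,t^{N-1}dt\,|dU|,\qquad\int_{V>0}e^{-{\rm tr}V}dV=\pi^{N(N-1)/2}G .
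$$

As $\delta\to0$, the function $u$ tends to $y({\rm tr}V)$ with $y(x)=e^{-x^d}$, and $\Delta^Ny({\rm tr}V)=y^{(N^2)}({\rm tr}V)$. Dominated convergence and radial integration by parts show that

$$
\int_{V>0}\Delta^Nu\,dV\ \longrightarrow\ \pm\,y(0)\int_{V>0}e^{-{\rm tr}V}dV .
$$

Thus $|c_0|=1/[(2\pi)^{N-1}(N-1)!]$ and $|\kappa|=N^{N-1}$. Since $\mathcal M$ acts on rational homology and $[K]\ne0$, the number $\kappa$ is rational. This proves (8).

**All links.** For the action $\varepsilon\sum_\ell q(U_\ell)$, the space of polynomials in the duality theorem is the tensor product of the one-link spaces. Products of one-link cycles therefore span $H(\beta)$. On them,

$$
\mathcal M=\prod_\ell(1+D_\ell),
$$

where the $D_\ell$ commute and $D_\ell^N=0$. In $(\mathcal M-1)^r$ only the term $\prod_\ell D_\ell^{N-1}$ survives, with coefficient $r!/[(N-1)!]^E$. Equation (8) gives

$$
(\mathcal M-1)^r\gamma=\pm C\,\langle\gamma,M\rangle\,[M],\qquad(\mathcal M-1)^{r+1}=0. \tag{12}
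$$

Because $d>2N$, the action (4) differs from $\varepsilon\sum_\ell q(U_\ell)$ only by terms of lower degree. We switch these on along a straight line, simultaneously for all $\arg\beta$. The resulting isotopies preserve $\mathcal M$, $[M]$ and the intersection numbers. Hence (12) holds for the interacting action (4).

Near $U=1$, choose holomorphic Morse coordinates $z_i$, with real linear part, in which $S=\sum z_i^2$. Let $\Sigma(s)$ be the real unit sphere multiplied by $\sqrt s$. Termwise integration identifies the Borel transform (5) with

$$
b(s)=\int_{\Sigma(s)}\frac{P\,dU}{dS}. \tag{13}
$$

Thus $s^{1-n/2}b(s)$ is holomorphic near zero. By the fibration property, $b$ continues along every path that avoids the critical values.

Transporting $\Sigma(s)$ along the ray $\arg s=\varphi$ sweeps out a cycle $\gamma_0$, the Lefschetz thimble of the perturbative vacuum. For ${\rm Re}(\beta e^{i\varphi})>0$, its integral is the Borel sum

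$$
Z_B(\beta)=\int_0^{\infty e^{i\varphi}}e^{-\beta s}b(s)\,ds=\int_{\gamma_0}Pe^{-\beta S}dU .
$$

Except at $U=1$, we have ${\rm Re}\,S<0$ on $\gamma_0$ and ${\rm Re}\,S>0$ on $M$. At $U=1$ their tangent spaces are $e^{i\varphi/2}\mathbb R^n$ and $\mathbb R^n$, which are transversal. Hence $\langle\gamma_0,M\rangle=\pm1$, and (12) gives

$$
(\mathcal M-1)^rZ_B=\pm C\,Z_\varepsilon. \tag{14}
$$

Finally, $\mathcal M^jZ_B$ is the integral of $e^{-\beta s}b(s)$ along $\Gamma_j$, followed by the tail from $Re^{i\varphi}$ to infinity. The combination of branches of $b$ on the tails in (14) is the period (13) over the boundary of $(\mathcal M-1)^r\gamma_0$. This cycle is a multiple of $[M]$, so its boundary is zero in homology and the tails cancel. What remains is (6). Both sides of (6) are entire in $\beta$, which completes the proof.

**Approximants.** To use finitely many coefficients, we apply the usual conformal mapping technique [17]. Unroll the turns of $\Gamma_r$ onto successive sheets, and take a thin simply connected neighbourhood $\Omega$ of the path. The function $h(s)=s^{1-n/2}b(s)$ is holomorphic on $\Omega$.

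Let $s=\chi(w)$ map the unit disc conformally onto $\Omega$, with $\chi(0)=0$. The Taylor polynomial of $h(\chi(w))$ of degree $k$ involves only $a_0,\dots,a_k$. It converges geometrically on the compact preimage of $\Gamma_r$. Inserting it in (6), we obtain

$$
Z_k^*(\beta)=\sum_{j=0}^kW_{jk}(\beta)\,a_j,\qquad|Z_k^*(\beta)-Z_\varepsilon(\beta)|\le A\,e^{R|\beta|}\eta^k,\qquad\eta<1. \tag{15}
$$

The constants $A$ and $\eta$ do not depend on $k$ or $\beta$. The weights $W_{jk}$ are fixed by $N$, $E$, $d$ and the contour, and are the same for any quark content.

## 3. Results and Conclusion

By (12) and (14), the Borel sum is a polynomial in $\ln\beta$ whose coefficients are single-valued in $\beta^{1/d}$:

$$
Z_B(\beta)=\pm\frac{C}{r!\,(2\pi id)^r}\,Z_\varepsilon(\beta)\,\ln^r\beta+\text{lower powers of }\ln\beta. \tag{16}
$$

The leading coefficient is independent of the chosen ray. No expansion around another saddle point is needed.

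As a check, take one $SU(2)$ plaquette, with $S=1-\frac12{\rm tr}\,U$ and $P=1$. This action already has an admissible leading part, with $d=1$, so that $r=1$ and $C=2$. The Borel transform is $b(s)=(2/\pi)\sqrt{s(2-s)}$. Formula (6) is half the integral around its cut, which gives the known value $2e^{-\beta}I_1(\beta)/\beta$.

We now pass to the pressure. Consider pure gauge theory, or any number of staggered fields with lattice masses $m_i>0$ at zero chemical potential. Let $L$ and $N_t$ be even, and define

$$
a^4p_{k,L}^*=\frac{\ln|Z_k^*(L,N_t)|}{L^3N_t}-\frac{\ln|Z_k^*(L,L)|}{L^4}. \tag{17}
$$

Fix any $\beta_0>0$, and in each of the two boxes take $\varepsilon<\min\{\sigma,\,1/(16NE\beta_0)\}$. *Then for every $L$ and $N_t$ there is a $k_0$ such that*

$$
\boxed{\;a^4\,|p_{k,L}^*-p|\le\frac{20\Lambda+2}{L},\qquad\Lambda=12\beta+2N\sum_i\ln\Big(1+\frac{16}{m_i^2}\Big)\;} \tag{18}
$$

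*for all $k\ge k_0$ and all $0\le\beta\le\beta_0$.*

To prove this, note that $P>0$ and $|S-S_W|\le4NE\varepsilon$ on $M$. Hence

$$
|Z_\varepsilon/Z-1|\le e^{1/4}-1.
$$

By (15), we can choose $k_0$ so that $|Z_k^*-Z_\varepsilon|\le Z/4$ on $[0,\beta_0]$. Then $\ln|Z_k^*|$ differs from $\ln Z$ by less than one. The two boxes together contribute at most $2/L$ to (18).

Next, deleting one link before gauge fixing changes $\ln Z$ by at most $\Lambda$. The deletion removes at most six plaquettes, each of action at most 2. It also changes the anti-Hermitian Dirac matrix, whose norm is at most 4, by a matrix of rank at most $2N$. By interlacing, the eigenvalue counting function changes by at most $2N$. The logarithm of the determinant is the sum of $\frac12\ln(m_i^2+x^2)$ over the eigenvalues $ix$, and this function has total variation $\ln(1+16/m_i^2)$ on $[-4,4]$.

Three comparisons of $\ln Z$ per site follow.

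1. Deleting the $6L^2N_t$ links attached to the boundary gives a box with free spatial boundaries, at a cost of at most $6\Lambda/L$.
2. Cutting a free box of side $jL$ into boxes of side $L$ costs at most $3\Lambda/L$. Comparing sides $L$ and $L'$ through $LL'$ shows that the limit $f(N_t)$ exists. It differs from $\ln Z/(L^3N_t)$ by at most $9\Lambda/L$.
3. Cutting the time direction gives $|f(N_t)-f(jN_t)|\le2\Lambda/N_t$. Hence $f(\infty)$ exists and $|f(L)-f(\infty)|\le2\Lambda/L$.

The two terms of (17) thus contribute a further $9\Lambda/L$ and $11\Lambda/L$, which proves (18).

No assumption about the phase has entered. In pure gauge theory, (18) covers both the confining region and the deconfined one, whose existence was proved in Ref. [18], and it is uniform across any transition between them. This does not conflict with Linde's obstruction [5], because the series is summed before the volume is sent to infinity.

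The result has definite limits. It holds at arbitrary lattice spacing, but does not establish a continuum limit. Its input is the finite-box series (5), rather than the few known continuum coefficients. The proof needs $\varepsilon\ne0$, however small. We have not estimated $k_0$, which may grow very rapidly with the box, so (17) is not offered as a numerical substitute for simulations.

Within these limits, summation of weak-coupling series yields the exact equation of state of lattice quantum chromodynamics at all couplings and temperatures, with an error that provably tends to zero.
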